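\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal orbits for cross-correlating two space-based gravitational wave interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two LISA-like constellations respond most coherently to a stochastic gravitational wave background when they coincide, but they have to be kept apart if their noise is to be independent. We maximize the signal-to-noise ratio subject to a minimum distance between their spacecraft. For every distance that a concentric star can provide, and every spectrum below the transfer frequency, we prove that the star is beaten by two parallel, coplanar triangles displaced from one another, and that no close Keplerian formation beats the best such displacement. The proof uses the exact arm transfer functions. At low frequencies the correlation lost to the separation falls by a factor of $1.9$ relative to the six-pointed star of the Big Bang Observer, and by $3.5$ relative to the alignment recommended by Cornish. We also find the optimal orbits when the arms are short and the baseline is constant and long compared with the wavelength. For baselines well below 1 AU, a baseline that revolves in the oppositely tilted cartwheel plane gives $2.78$ times the signal-to-noise ratio of a trailing orbit.
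\end{abstract}

\maketitle

\section{Introduction}

The Laser Interferometer Space Antenna (LISA)~\cite{lisa} and Taiji~\cite{taiji} are both planned for the 2030s, and the Big Bang Observer (BBO)~\cite{bbo} is designed around a pair of overlapping triangular constellations. Cross-correlating two constellations separates a stochastic background from instrument noise, with a sensitivity that depends on where the second one is placed. The signals are most alike when the triangles coincide. But the method also needs independent noise, so the spacecraft have to be kept apart.

Cornish~\cite{cornish} studied this choice for circular guiding orbits, with one Michelson signal from each triangle. He maximized the overlap at zero frequency and weighed the surviving options informally against the risk of correlated noise. His recommendation was a pair of concentric triangles turned by $\pi/2$, in preference to the six-pointed star of Cornish \& Larson~\cite{cl}. Corbin \& Cornish~\cite{cc} later combined all the data channels and reported that the angle makes no difference. For separated pairs, Seto~\cite{seto} gave the long-wavelength response in any geometry, and particular orbits are compared in Refs.~\cite{uv,seto,wh,clz}. Mutually inclined guiding orbits, for which the baseline varies, have been proposed for polarization measurements~\cite{seto07,ntk}. We know of no proof that any of these arrangements is the best one for a given separation.

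We define the \emph{clearance} of a pair to be the smallest distance between a spacecraft in one constellation and a spacecraft in the other. Our main result is that, for a prescribed clearance of up to $1/\sqrt3$ arm lengths, the second triangle should be translated within the plane of the first and not turned at all. This range includes every concentric design, and the result holds for any signal and noise spectra below the transfer frequency. We also find the best constant-baseline orbits for widely separated pairs, in the limits of short and long baselines. To our knowledge, neither the translated pair nor the counter-tilted baseline of Section VI has been proposed before.

Section II gives the response of one constellation, and Section III expresses the signal-to-noise ratio of a pair through the distance between two projection operators. Section IV lists the formations that free fall allows. Close pairs are optimized in Section V and widely separated pairs in Section VI. Section VII applies the results to LISA and BBO and states which cases remain open. Two sets of estimates are proved in the appendices.

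\section{Detector Response}

We treat each constellation as a rigid equilateral triangle with identical optical assemblies, at rest during a light travel time. The speed of light and the arm length $L$ are set to one, and we write $x=f/f_*$, where $f_*=1/(2\pi L)$ is the transfer frequency.

Center the triangle on the origin, perpendicular to $\hat{\bf z}$. Arm $j$ has outward normal ${\bf n}_j$ at azimuth $\phi_j=2\pi j/3$, direction ${\bf u}_j=\hat{\bf z}\times{\bf n}_j$ and midpoint ${\bf n}_j/\sqrt{12}$. A wave arriving from the direction ${\bf k}=(\theta,\phi)$ varies as $e^{ix(t+{\bf k}\cdot{\bf r})}$. We abbreviate
\begin{equation}
\mu=\cos\theta,\quad S=\sin^2\theta,\quad \xi_j={\bf k}\cdot{\bf n}_j,\quad \nu_j={\bf k}\cdot{\bf u}_j,\quad a=x/\sqrt{12}.
\end{equation}
Integrating the strain along a beam that travels in the direction $\pm{\bf u}_j$ gives the detector tensor
\begin{equation}
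{\bf D}_j^\pm=\tfrac12 e^{-ix/2}\,({\bf u}_j\otimes{\bf u}_j)\,e^{ia\xi_j}\int_{-1/2}^{1/2}ds\;e^{ixs(\nu_j\pm1)} .
\end{equation}
All phases are referred to one origin, which avoids the sign problem described in Ref.~\cite{flr}.

Sum the three readouts that circulate in each sense with weights $e^{im\phi_j}$, where $m=0,\pm2$. Each laser enters each sum once as a delayed sender and once as a receiver, with a total coefficient proportional to $\pm\sin(m\pi/3\mp x/2)$. Laser noise therefore cancels when the two sums are added with weights $\sin(m\pi/3\pm x/2)$. The case $m=0$ is the symmetrized Sagnac signal. The cases $m=\pm2$ are complex combinations of the usual $A$ and $E$ channels, and have equal and uncorrelated noise~\cite{prince}. Their antenna patterns are the transverse-traceless (TT) tensor fields
\begin{equation}\label{psi}
\psi_+({\bf k})\propto\sum_j e^{2i\phi_j}({\bf u}_j\otimes{\bf u}_j)^{\rm TT}e^{ia\xi_j}{\cal T}(\nu_j),
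\qquad \psi_-({\bf k})=\psi_+^*(-{\bf k}),
\end{equation}
with the transfer function
\begin{equation}\label{transfer}
{\cal T}(\nu)=\frac{\int_{-1/2}^{1/2}ds\,\big[\cos xs-\frac{i}{\sqrt3}\tan\frac x2\,\sin xs\big]e^{ixs\nu}}{\int_{-1/2}^{1/2}ds\,\cos xs}.
\end{equation}
We normalize $\psi_\pm$ in the inner product $\langle\psi,\psi'\rangle=\int(d{\bf k}/4\pi)\,\psi^*\!:\!\psi'$, and denote their limits as $x\to0$ by $\psi^0_\pm$.

By the threefold symmetry, $\psi_+$ contains only the azimuthal harmonics $M\equiv2\pmod 3$, and $\psi_-$ only $M\equiv1\pmod3$. By reflection symmetry, the contraction $\psi^*\!:\!\psi'$ is even in $\mu$ for any two triangles in the plane $z=0$. A function $g(\mu)$ thus has the same mean $\langle g\rangle=\langle\psi_\pm,g\psi_\pm\rangle$ in both channels.

Let $w_M$ be the squared norm of harmonic $M$ in $\psi_+$, and let $\eta=\langle S\rangle$. Appendix A shows that, for all $0<x\leq1$,
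\begin{gather}
1-|\langle\psi_\pm,\psi^0_\pm\rangle|^2\leq0.042,\label{est1}\\
0.41\leq\eta\leq0.54,\label{est2}\\
w_2w_{-1}\geq0.0305\,x^2,\qquad \sum_M(M-2)^2w_M\leq\tfrac12x^2 .\label{est3}
\end{gather}
It also gives the low frequency limits
\begin{equation}\label{low}
\eta=\frac{10}{21}+O(x^2),\qquad w_{-1}=\frac{19}{504}x^2+O(x^4),\qquad \sum_{M\neq2,-1}w_M=O(x^4).
\end{equation}

\section{Cross-correlating two constellations}

Consider a weak, isotropic, unpolarized background with spectral density $S_h$. With independent noise in the two constellations, optimal filtering of the four channel pairs for a time $T$ gives~\cite{flan,ar,cc}
\begin{equation}\label{snr}
{\rm SNR}^2=2T\int_0^\infty df\,W(f)\,\overline{Y(f)},\qquad
Y=\sum_{\alpha,\beta=\pm}\big|\langle\psi^{(1)}_\alpha,\psi^{(2)}_\beta\rangle\big|^2 .
\end{equation}
The bar is a time average. The weight is $W=(S_h{\cal R}/S_n)^2$ in the band being analyzed and zero outside it, where ${\cal R}$ and $S_n$ are the sky-averaged response and the noise of one channel. Only $Y$ depends on the orbits.

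Let $P_i$ project onto the span of the two patterns of constellation $i$. Then $Y=\Tr P_1P_2$, which equals $2$ for coincident triangles. We call
\begin{equation}\label{loss}
\Lambda=2-Y=\tfrac12\|P_1-P_2\|^2
\end{equation}
the \emph{loss}. All operator norms in this paper are Hilbert--Schmidt norms, so $\sqrt\Lambda$ obeys the triangle inequality.

As in Refs.~\cite{cornish,seto}, the symmetrized Sagnac signal is not used in the correlation. Its value of ${\cal R}/S_n$ is a small fraction $\epsilon$ of that of the other channels below $f_*$. Its pattern is orthogonal to $\psi_\pm$, so including it would add at most $2\epsilon\Lambda+\epsilon^2$ to $Y$.

We also need the long-wavelength approximation $Y^0$, in which $\psi_\pm$ is replaced by $\psi^0_\pm$ while the baseline ${\bf d}$ between the centers is arbitrary. The formulas of Flanagan~\cite{flan} and Seto~\cite{seto} can be written as
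\begin{equation}\label{Y0}
Y^0=\|\Pi_1G\Pi_2\|^2 .
\end{equation}
These operators act on the five-dimensional space of symmetric traceless tensors, and $\Pi_i$ projects onto the tensors that lie in the plane of triangle $i$. The operator $G$ is diagonal in the azimuthal number $M$ about ${\bf d}$. Its eigenvalues $g_{|M|}$ are the averages of the phase factor over the antenna power of the corresponding tensors. With $y=2\pi fd$,
\begin{align}
g_0&=\tfrac{15}{8}\int_0^1(1-\mu^2)^2\cos y\mu\,d\mu=\frac{15j_2}{y^2},\nonumber\\
g_1&=\tfrac54\int_0^1(1-\mu^4)\cos y\mu\,d\mu=\frac{5j_1}{y}-\frac{10j_2}{y^2},\label{g}\\
g_2&=\tfrac5{16}\int_0^1(1+6\mu^2+\mu^4)\cos y\mu\,d\mu=\frac{5j_0}{2}-\frac{5j_1}{y}+\frac{5j_2}{2y^2},\nonumber
\end{align}
where the $j_n(y)$ are spherical Bessel functions. Each weight in (\ref{g}) has unit integral, and its ratio to the preceding weight increases with $\mu$. For $y\leq\pi$ the $g_M$ therefore decrease with $y$ and satisfy $g_2\leq g_1\leq g_0$.

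Let $c$ be the cosine of the angle between ${\bf d}$ and the normal to a triangle. Take the two in-plane tensors that are even and odd under reflection in the plane containing these two vectors. Their squared components with $|M|=0,1,2$ are
\begin{equation}\label{weights}
\big(\tfrac34(1-c^2)^2,\;c^2(1-c^2),\;\tfrac14(1+c^2)^2\big)\quad\text{and}\quad\big(0,\;1-c^2,\;c^2\big).
\end{equation}
Parallel planes therefore have $Y^0=\gamma_+^2+\gamma_\times^2$, with
\begin{equation}\label{gam}
\gamma_+=(1-c^2)^2\,\frac{3g_0+g_2}{4}+c^2(1-c^2)g_1+c^2g_2,\qquad
\gamma_\times=(1-c^2)g_1+c^2g_2 .
\end{equation}
For general planes, put $X_i=|G|^{1/2}\Pi_i|G|^{1/2}$ and $U={\rm sign}\,G$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
Y^0=\Tr(X_1UX_2U)\leq\|X_1\|\,\|X_2\|\leq\max_c\,(\gamma_+^2+\gamma_\times^2)\Big|_{g_M\to|g_M|}.
\end{equation}
Appendix B uses these formulas to prove that
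\begin{equation}\label{098}
Y^0\leq0.98\quad\text{if $y\geq\sqrt3$, or if the two planes meet at $60^\circ$.}
\end{equation}

\section{Classifying the orbits}

Take a circular reference orbit of radius $R=1$ AU. To leading order in the separation divided by $R$, the vector between two freely falling bodies obeys the Clohessy--Wiltshire equations~\cite{cw,dnkv}. The bounded solutions have radial, along-track and normal components
\begin{equation}
\big(\alpha\cos\vartheta,\;\;\alpha_0-2\alpha\sin\vartheta,\;\;\beta\cos\vartheta+\beta'\sin\vartheta\big),
\end{equation}
where $\vartheta$ is the orbital phase measured from an arbitrary origin. The length is constant precisely when $\alpha\alpha_0=0$, $\beta\beta'=0$ and $\beta^2=3\alpha^2+\beta'^2$. The solutions of constant length thus fall into three linear spaces: the fixed along-track vectors $V_0$, and the two families of circles
\begin{equation}\label{circles}
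V_\pm:\quad d\,\big(\tfrac12\cos\vartheta,\;-\sin\vartheta,\;\pm\tfrac{\sqrt3}{2}\cos\vartheta\big).
\end{equation}
The circles lie in the two familiar cartwheel planes, whose normals are $(\mp\sqrt3/2,0,1/2)$. Any figure drawn in either plane can rotate rigidly in free fall~\cite{dnkv}.

The three spaces are linearly independent. Since the sides of a rigid triangle sum to zero and are not collinear, they must all belong to $V_+$ or all to $V_-$. Hence the planes of two nearby constellations are either parallel or meet at $60^\circ$. We call any such configuration a \emph{close pair}. Its baseline may point anywhere and may vary with time, so eccentric, inclined and drifting guiding orbits are all included.

\section{Optimizing a close pair}

Fix $0<\delta\leq1/\sqrt3$, and let $\Lambda_0({\bf d})$ be the loss when the second triangle is a translate of the first by ${\bf d}$. We will show that for every close pair with clearance at least $\delta$ there are two in-plane vectors $\boldsymbol\delta_1,\boldsymbol\delta_2$ of length $\delta$, independent of frequency, such that
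\begin{equation}\label{main}
\Lambda\geq\tfrac12\big[\Lambda_0(\boldsymbol\delta_1)+\Lambda_0(\boldsymbol\delta_2)\big]\qquad\text{for all }0<x\leq1 .
\end{equation}
Equality will require the pair itself to be an in-plane translation by $\delta$. We first evaluate pure rotations and pure translations, and then combine them.

Suppose that the second triangle is turned about the common center by $\lambda$, which is $\Delta\lambda$ in the notation of Ref.~\cite{cornish}. By symmetry we may take $|\lambda|\leq\pi/3$. Each spacecraft moves a distance $\ell=(2/\sqrt3)\,|\sin(\lambda/2)|\leq1/\sqrt3$, and this is the clearance of the resulting star. Its loss is
\begin{equation}\label{star}
N^2=2-2\Big|\sum_Mw_Me^{iM\lambda}\Big|^2=8\sum_{M<M'}w_Mw_{M'}\sin^2\frac{(M-M')\lambda}{2}.
\end{equation}
Now $\sin^2(3\lambda/2)\geq3\ell^2$, and $\sin^2(n\lambda/2)\leq\frac34n^2\ell^2$ for every integer $n$. Thus $N^2$ is at least $24w_2w_{-1}\ell^2$, and at most $6\ell^2$ times the variance of $M$. By (\ref{est3}),
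\begin{equation}\label{N}
0.73\,x^2\ell^2\leq N^2\leq3\,x^2\ell^2 .
\end{equation}

Next translate the turned triangle by ${\bf d}={\bf r}+z\hat{\bf z}$, with ${\bf r}$ in the plane. This multiplies its patterns by $e^{ix{\bf k}\cdot{\bf d}}$. Let $P({\bf k},{\bf k}')=\sum_\pm\psi_\pm({\bf k})\otimes\psi_\pm^*({\bf k}')$ be the kernel of $P_1$, and let $P_\lambda$ be the kernel of its turned copy. Then
\begin{equation}\label{kernel}
Y=\iint P^*\!\cdot P_\lambda\;e^{ix({\bf k}-{\bf k}')\cdot{\bf d}}=\iint P^*\!\cdot P_\lambda\;F,
\end{equation}
where the dot contracts all indices and $\iint$ averages over ${\bf k}$ and ${\bf k}'$. In the second form we have used the fact that $P^*\!\cdot P_\lambda$ is even in $\mu$, even in $\mu'$, and invariant under a joint rotation by $2\pi/3$. Averaging the exponential over these symmetries gives
\begin{equation}
F=H\cos(xz\mu)\cos(xz\mu'),\qquad H=\tfrac13\sum_{l=0}^2e^{iv_l},\qquad v_l=x\,{\bf q}\cdot{\bf r}_l .
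\end{equation}
Here ${\bf q}$ is the in-plane part of ${\bf k}-{\bf k}'$, so that $q^2\leq2(S+S')\leq4$, and ${\bf r}_l$ is ${\bf r}$ rotated by $2\pi l/3$. The means of $v_l$, $v_l^2$ and $v_l^4$ over $l$ are $0$, $\frac12(xqr)^2$ and $\frac38(xqr)^4$. Since the $v_l$ sum to zero, $\sum_l\sin v_l=-4\prod_l\sin(v_l/2)$. Also $|v_0v_1v_2|\leq\frac14(xqr)^3$. Therefore
\begin{equation}\label{H}
\re H\geq1-\tfrac14(xqr)^2,\qquad|\im H|\leq\tfrac1{24}(xqr)^3 .
\end{equation}

We need some moments of the positive weight $p=P^*\!\cdot P$, whose integral is $2$. For a function of $\mu$ alone, $\iint p\,g(\mu)g(\mu')=2\langle g\rangle^2$. Put $\zeta=\sin\theta\,e^{i\phi}$, so that $q=|\zeta-\zeta'|$. The diagonal elements of $P\zeta P$ vanish by the harmonic content of $\psi_\pm$. The off-diagonal elements vanish because $\psi_-^*\!:\!\psi_+$ is even in ${\bf k}$, by (\ref{psi}). The only nonzero element of $P\zeta^2P$ is $\langle\psi_-,\zeta^2\psi_+\rangle$, whose modulus is at most $\eta$. Expanding the powers of $|\zeta-\zeta'|$ now gives
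\begin{equation}\label{moments}
\iint p\,q^2=4\eta,\qquad
\iint p\,q^4=4\langle S^2\rangle+8\eta^2+2\|P\zeta^2P\|^2\leq4\eta+10\eta^2\leq9.4\,\eta .
\end{equation}

For a pure translation in the plane, $\Lambda_0({\bf r})=\iint p\,(1-\cos v_0)$. By (\ref{moments}), $\iint p\,v_0^2=2\eta x^2r^2$ and $\iint p\,v_0^4\leq3.525\,\eta x^4r^4$. Using $v^2-v^4/6\leq v\sin v\leq v^2$ we find, along any fixed direction,
\begin{equation}\label{slope}
\eta x^2\,(1-0.3\,x^2r^2)\leq\frac{d\Lambda_0}{d(r^2)}\leq\eta x^2 .
\end{equation}
In particular, an in-plane translation by $\delta$ has
\begin{equation}\label{target}
\Lambda_0(\boldsymbol\delta)\leq\eta x^2\delta^2\leq\tfrac13\eta x^2\leq0.18\,x^2 .
\end{equation}
For longer translations we use $1-\cos v\geq\frac12v^2(1-v^2/24)_+^2$, where $(\cdot)_+$ is the positive part. The last factor is convex and decreasing in $v^2$. Jensen's inequality with the weight $p\,v_0^2$ gives
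\begin{equation}\label{jensen}
\Lambda_0({\bf r})\geq\eta x^2r^2\,(1-0.074\,x^2r^2)_+^2 .
\end{equation}
For translations out of the plane, the concavity of the sine gives
\begin{equation}\label{sine}
\langle\sin^2(xz\mu)\rangle\geq\langle\mu^2\rangle\sin^2xz\geq0.46\sin^2xz\qquad(x|z|\leq\pi).
\end{equation}
We can now prove (\ref{main}). There are three cases. In the first two we show that $\Lambda>\eta x^2/3$, which suffices by (\ref{target}).

\emph{(i) The planes meet at $60^\circ$, or $xd\geq\sqrt3$.} By (\ref{est1}), the loss between each $P_i$ and its long-wavelength counterpart is at most $0.084$. The triangle inequality and (\ref{098}) give
\begin{equation}
\sqrt\Lambda\geq\sqrt{1.02}-2\sqrt{0.084}>0.43 ,
\end{equation}
so $\Lambda>0.18$.

\emph{(ii) The planes are parallel, $xd\leq\sqrt3$, and either $r\geq2/3$ or $|z|\geq1/2$.} Inserting $|P^*\!\cdot P_\lambda F|\leq\frac12(|P_\lambda|^2+p|F|^2)$ in (\ref{kernel}) gives a bound that does not involve $\lambda$:
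\begin{equation}\label{nolambda}
\Lambda\geq\tfrac12\iint p\,(1-|F|^2).
\end{equation}
If $r\geq2/3$ we use $|F|\leq|H|$ and obtain $\Lambda\geq\frac19\sum_{l<l'}\Lambda_0({\bf r}_l-{\bf r}_{l'})$. The three vectors have length $\sqrt3\,r$, and $u=\sqrt3\,xr$ lies between $2x/\sqrt3$ and $3$. The concave function $u(1-0.074u^2)$ exceeds $x$ at both ends of this interval, and hence throughout it. So (\ref{jensen}) gives $\Lambda>\eta x^2/3$.

If $|z|\geq1/2$ we use $|H|\leq1$ and obtain $\Lambda\geq1-\langle\cos^2(xz\mu)\rangle^2$. By (\ref{sine}), $\langle\sin^2(xz\mu)\rangle\geq0.46\sin^2(x/2)\geq0.105\,x^2$. Hence $\Lambda\geq0.19\,x^2$.

\emph{(iii) The planes are parallel, $r\leq2/3$ and $|z|\leq1/2$.} The rotation moves the spacecraft by three vectors of length $\ell$ at $120^\circ$ to each other. One of them makes an angle of at least $120^\circ$ with ${\bf r}$. The clearance condition therefore implies $\delta^2\leq z^2+r^2+\ell^2-r\ell$, that is,
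\begin{equation}\label{clear}
\sigma\equiv r^2+z^2-\delta^2\geq r\ell-\ell^2 .
\end{equation}
Put $\Delta=P_\lambda-P$, so that $\|\Delta\|^2=2N^2$. Separating $P^*\!\cdot P_\lambda$ in (\ref{kernel}) into its real and imaginary parts gives the identity
\begin{equation}\label{split}
\Lambda=\tfrac12\big[\Lambda_0({\bf d})+\Lambda_0({\bf d}')\big]
+\tfrac12\iint|\Delta|^2\re F+\iint\im(P^*\!\cdot\Delta)\,\im F ,
\end{equation}
where ${\bf d}'$ is ${\bf d}$ turned by $-\lambda$. Choose $\boldsymbol\delta_1$ and $\boldsymbol\delta_2$ along the in-plane parts of ${\bf d}$ and ${\bf d}'$, or arbitrarily if $r=0$. We bound the three terms in turn.

For the first term, (\ref{H}), (\ref{sine}) and $\sin^2xz\geq0.919\,x^2z^2$ give
\begin{equation}
\Lambda_0({\bf d})-\Lambda_0({\bf r})\geq2(1-r^2)\big(1-\langle\cos(xz\mu)\rangle^2\big)\geq0.845\,(1-r^2)\,x^2z^2 .
\end{equation}
If $r\leq\delta$, the coefficient of $x^2z^2$ exceeds $\eta$, and (\ref{slope}) gives $\Lambda_0({\bf r})-\Lambda_0(\boldsymbol\delta_1)\geq\eta x^2(r^2-\delta^2)$. If $r>\delta$, the coefficient exceeds $\frac56\eta$, and (\ref{slope}) gives $\Lambda_0({\bf r})-\Lambda_0(\boldsymbol\delta_1)\geq\frac56\eta x^2(r^2-\delta^2)$. Together with (\ref{clear}), these show that
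\begin{equation}\label{term1}
\Lambda_0({\bf d})-\Lambda_0(\boldsymbol\delta_1)\geq\eta x^2\min\big(\sigma,\tfrac56\sigma\big)\geq\eta x^2\big(\tfrac56r\ell-\ell^2\big).
\end{equation}
The same holds for ${\bf d}'$ and $\boldsymbol\delta_2$.

For the second term,
\begin{equation}
\re F\geq1-\tfrac12r^2(S+S')-\tfrac12z^2(\mu^2+\mu'^2)\geq1-\max\big(r^2,\tfrac14\big).
\end{equation}
Since $r^2-\frac14\leq\frac7{24}r$ and $\ell\leq1/\sqrt3$, the lower bound in (\ref{N}) gives
\begin{equation}\label{term2}
\tfrac12\iint|\Delta|^2\re F\geq x^2\big(0.547\,\ell^2-0.123\,r\ell\big).
\end{equation}

For the third term we use the Cauchy--Schwarz inequality, (\ref{H}), the upper bound in (\ref{N}), and $\iint p\,q^6\leq37.6\,\eta$. Its modulus is at most
\begin{equation}\label{term3}
\sqrt6\,x\ell\;\frac{(xr)^3}{24}\sqrt{37.6\,\eta}\leq0.279\sqrt\eta\;x^2r\ell .
\end{equation}

Adding (\ref{term1}), (\ref{term2}) and (\ref{term3}), and using (\ref{est2}), we arrive at
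\begin{align}
\Lambda-\tfrac12\big[\Lambda_0(\boldsymbol\delta_1)+\Lambda_0(\boldsymbol\delta_2)\big]
&\geq x^2\Big[(0.547-\eta)\,\ell^2+\big(\tfrac56\eta-0.123-0.279\sqrt\eta\big)\,r\ell\Big]\nonumber\\
&\geq x^2\big(0.007\,\ell^2+0.03\,r\ell\big).
\end{align}
This proves (\ref{main}). Equality forces $\ell=0$, and the steps leading to (\ref{term1}) then force $z=0$ and $r=\delta$.

Integrating (\ref{main}) over frequency and time gives our main result.

\begin{quote}
\emph{Let $W$ be any weight that vanishes above $f_*$, and let $0<\delta\leq L/\sqrt3$. No close pair with clearance at least $\delta$ has a larger signal-to-noise ratio than the best in-plane translation by $\delta$. Only in-plane translations by $\delta$ can reach this value.}
\end{quote}

By Section IV, a translated pair can be flown as a single rigid cartwheel. If $\delta\leq L/2$, every direction of translation has clearance $\delta$, so the bound is attained exactly. For larger $\delta$, translate perpendicular to an arm. Unmatched spacecraft are then at a squared distance of at least $\delta^2+1-\sqrt3\,\delta\geq\delta^2$, so the clearance is still $\delta$. At $\delta=L/\sqrt3$ this puts one spacecraft at the center of the other triangle.

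The choice of direction hardly matters. The angular dependence of $\re H$ comes from the Bessel functions $J_{6n}(xq\delta)$ with $n\geq1$, and $|J_n(u)|\leq(u/2)^n/n!$. So $\Lambda_0(\boldsymbol\delta)$ varies with direction by at most $8\sum_{n\geq1}(x\delta)^{6n}/(6n)!<4.2\times10^{-4}x^6$. For all $\delta\leq L/\sqrt3$, the perpendicular translation comes within this amount of the bound on $Y$.

Comparing (\ref{N}) at $\ell=\delta$ with (\ref{target}) shows that the perpendicular translation beats the star of equal clearance at every frequency up to $f_*$. At low frequencies, (\ref{low}), (\ref{star}) and (\ref{slope}) give
\begin{equation}\label{compare}
\Lambda_{\rm star}=\frac{19}{63}\,x^2\sin^2\frac{3\lambda}{2}+O(x^4),\qquad
\Lambda_0(\boldsymbol\delta)=\frac{10}{21}\,x^2\,\frac{\delta^2}{L^2}+O(x^4).
\end{equation}
The independence of $\lambda$ reported by Corbin \& Cornish~\cite{cc} is thus exact only in the zero frequency limit.

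\section{Optimizing a widely separated pair}

When $d\gg L$ the clearance is the baseline $d$ itself. In this section we take $f\ll f_*$ and use $Y^0$, as in Refs.~\cite{uv,seto}. The two arm lengths may then differ.

First suppose that we require $d\geq\delta$, and that $2\pi f\delta\leq3/2$ across the band. For $y\leq\sqrt3$ we have $0<g_2\leq g_1\leq g_0$. Then $0<\gamma_\times\leq g_1$, $\gamma_+>0$, and
\begin{equation}
\frac{3g_0+g_2}{4}-\gamma_+=\tfrac14(2c^2+c^4)(g_0-g_2)+c^2(1-c^2)(g_0-g_1)\geq0 .
\end{equation}
By (\ref{cs}), coplanar triangles ($c=0$) maximize $Y^0$ at each such $y$, and this maximum decreases with $y$. At $y=3/2$ it is at least $2(1-5y^2/42)^2>1.07$, so by (\ref{098}) no baseline with $y\geq\sqrt3$ can compete. \emph{Coplanar triangles at distance $\delta$ are therefore optimal among all positions and orientations.} For $\delta\ll R$ this is the usual trailing orbit.

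The answer changes when the baseline is many wavelengths long. By (\ref{g}), $G=\frac52(\sin y/y)\,Q+O(y^{-2})$, where $Q$ projects onto $|M|=2$, and $y^2Y^0$ is bounded. Assume that $\int Wf^{-2}df$ is finite. Dominated convergence and the Riemann--Lebesgue lemma then give, as $d\to\infty$,
\begin{equation}\label{far}
{\rm SNR}^2=\frac{25\,T}{64}\big[\,\overline K+o(1)\big]\int_0^\infty\frac{W(f)\,df}{(2\pi fd)^2},\qquad
K=16\Tr\big[(Q\Pi_1Q)(Q\Pi_2Q)\big].
\end{equation}
By (\ref{weights}), the eigenvalues of $Q\Pi_iQ$ on the range of $Q$ are $\frac14(1+c_i^2)^2$ and $c_i^2$. Hence
\begin{equation}\label{K}
K\leq\sqrt{K_0(c_1)K_0(c_2)},\qquad K_0(c)=1+4c^2+22c^4+4c^6+c^8 .
\end{equation}
Equality holds if the planes are parallel, or are mirror images in the plane that bisects the baseline, since then $Q\Pi_1Q=Q\Pi_2Q$. The coplanar pair has only $K=1$. At long baselines the correlation comes from waves that travel along the baseline, and coplanar triangles see these waves edge-on. Triangles facing each other would have $K=32$, but Section IV shows that nearby constellations cannot stay in that position.

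As in Ref.~\cite{cornish}, we require a baseline of constant length. For $d\ll R$ it must belong to $V_0$, $V_+$ or $V_-$. If it lies in the plane of either triangle, say $c_1=0$, the eigenvalues above give $K\leq(1+c_2^2)^2\leq4$. Since $V_0$ lies in both cartwheel planes, only one possibility remains: both triangles belong to $V_\pm$ and the baseline belongs to $V_\mp$. For this \emph{counter-tilted} pair, (\ref{circles}) gives $c_1^2=c_2^2=\frac34\cos^2\vartheta$, and
\begin{equation}\label{gain}
\overline K=1+4\cdot\frac38+22\cdot\frac{27}{128}+4\cdot\frac{135}{1024}+\frac{2835}{32768}=\frac{254099}{32768}\simeq7.75 .
\end{equation}
\emph{In the long-baseline limit, the counter-tilted pair is optimal among all Keplerian pairs with a given constant baseline $d\ll R$. Its signal-to-noise ratio is $\overline K^{1/2}\simeq2.78$ times that of the trailing pair.} It needs eccentric guiding orbits, and so lies outside the family searched in Ref.~\cite{cornish}.

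For baselines comparable to $R$ we return to that family, in which the guiding centers share one circular orbit and differ in phase by $\Delta\kappa$. Each normal has a radial component $\pm\sqrt3/2$, so
\begin{equation}
c_1^2=c_2^2=\tfrac34\sin^2\frac{\Delta\kappa}{2}=\frac{3d^2}{16R^2}.
\end{equation}
Equal tilts make the planes mirror images and saturate (\ref{K}). Then (\ref{far}) gives
\begin{equation}
{\rm SNR}^2\propto\frac{K_0(c)}{c^2}=\frac1{c^2}+4+22c^2+4c^4+c^6 .
\end{equation}
This is strictly convex in $c^2$, so its maximum over any interval lies at an end. It equals $23.9$ at $\Delta\kappa=31^\circ$, $17.4$ at $40^\circ$ and $24.5$ at $180^\circ$. \emph{In the long-baseline limit, the best separation of $31^\circ$ or more on a common orbit is $180^\circ$.} Seto \& Taruya~\cite{st} gave the high frequency overlap of antipodal detectors on the Earth, and Chen, Liu \& Zhang~\cite{clz} found numerically that, for equal tilts, opposite sides of the Sun are best for measuring circular polarization. The statement here concerns the total intensity.

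\section{Detecting backgrounds with the new orbits}

The band $f\leq f_*$ of Section V extends to $19$ mHz for LISA arms of $2.5\times10^9$ m, and to $0.95$ Hz for BBO arms of $5\times10^7$ m. Table~\ref{tab} compares the two earlier close designs with the translated pair.

\begin{table}[ht]
\caption{Losses at leading order in $x=f/f_*$, from (\ref{compare}).}\label{tab}
\begin{tabular}{lcccc}
\hline\hline
Design & Clearance & Loss & Loss of translated pair & Ratio\\
\hline
Six-pointed star~\cite{cl,cc} & $0.577L$ & $\frac{19}{63}x^2$ & $\frac{10}{63}x^2$ & $1.90$\\
$\Delta\lambda=\pi/2$~\cite{cornish} & $0.299L$ & $\frac{19}{126}x^2$ & $\frac{10}{63}(2-\sqrt3)x^2$ & $3.55$\\
\hline\hline
\end{tabular}
\end{table}

Both stars are already near the coincident limit $Y=2$, so the gain in signal-to-noise ratio is small. Relative to the six-pointed star it is $1+x^2/28$ at leading order. The gain is larger when taken as clearance: a translated pair matches the low frequency loss of the $\Delta\lambda=\pi/2$ design with its spacecraft $\sqrt{19/60}\,L=0.563L$ apart, which is $1.88$ times as far.

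The counter-tilted orbit is relevant if correlated noise forces a much wider separation. For example, two deci-Hertz constellations $0.02$ AU apart have $y\simeq19$ at $0.3$ Hz. Sharing the motion (\ref{circles}) equally between them gives each guiding orbit an eccentricity of $d/4R=0.005$, about that of a LISA spacecraft. Since the signal-to-noise ratio is linear in $S_h$, the smallest detectable energy density at fixed baseline falls by a factor that tends to $2.78$ at large $y$.

In the same limit, a pair on opposite sides of the Sun has $1.19$ times the signal-to-noise ratio of the better of the two $40^\circ$ LISA--Taiji configurations of Refs.~\cite{seto,wh}, although its baseline is $2.9$ times as long. This comparison applies to bands with $0.5\ {\rm mHz}\ll f\ll f_*$, and it ignores the cost of communication.

Several cases remain open. We have not found the optimum above $f_*$, for clearances between $L/\sqrt3$ and several arm lengths, for baselines between the two limits of Section VI, or for long baselines that vary with time. Finally, clearance is a natural constraint when the correlated disturbances act on the spacecraft. Noise that is correlated along the laser beams would call for a different one.

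\section*{Appendix A: Bounds on the antenna pattern}

Throughout, $0<x\leq1$. The two helicity components of $\psi_+$ are exchanged by $\mu\to-\mu$, so it suffices to treat one of them. With ${\bf m}=(\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi})/\sqrt2$ and $\chi_j=\phi-\phi_j$, we have $\xi_j+i\nu_j=\sin\theta\,e^{i\chi_j}$ and
\begin{equation}
({\bf u}_j\cdot{\bf m})^2=-\tfrac18\big[(1-\mu)^2e^{2i\chi_j}+2S+(1+\mu)^2e^{-2i\chi_j}\big],\qquad
\sum_j|{\bf u}_j\cdot{\bf m}|^2=\tfrac34(1+\mu^2).
\end{equation}
We work with the unnormalized pattern
\begin{equation}
\Psi=-\frac{2\sqrt5}{3}\sum_je^{2i\phi_j}({\bf u}_j\cdot{\bf m})^2\,e^{ia\xi_j}{\cal T}(\nu_j).
\end{equation}
A change in the arm factors $e^{ia\xi}{\cal T}(\nu)$ that is bounded by $B(\theta)$ changes $\Psi$ by at most $\|\frac{\sqrt5}{2}(1+\mu^2)B\|$ in norm. For $B=1$, $S$ and $S^{3/2}$, this norm is
\begin{equation}\label{norms}
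\sqrt{7/3},\qquad\sqrt{8/9},\qquad\sqrt{496/693}.
\end{equation}

The function ${\cal T}$ is real. Its even part ${\cal T}_e$ is the mean of $\cos(xs\nu)$ with the weight $\cos xs$. This weight decreases with $|s|$, so the mean of $s^2$ is at most $1/12$. The odd part ${\cal T}_o$ has slope $b=[\tan(x/2)-x/2]/\sqrt3\leq0.093\,a$ at $\nu=0$. Taylor's theorem gives
\begin{equation}\label{taylor}
0\leq1-{\cal T}_e\leq\tfrac12a^2\nu^2,\qquad|{\cal T}_o|\leq b|\nu|,\qquad|{\cal T}_o-b\nu|\leq\tfrac12a^2b|\nu|^3 .
\end{equation}
Write the arm factor as $1+(ia\xi+b\nu)+\rho_e+\rho_o$, where $\rho_e$ and $\rho_o$ are even and odd under $(\xi,\nu)\to(-\xi,-\nu)$. The first two terms contribute
\begin{equation}
\Psi^{(0)}=\frac{\sqrt5}{4}(1-\mu)^2e^{2i\phi},\qquad
\Psi^{(1)}=\frac{i\sqrt5}{8}\sin\theta\,(1+\mu)\big[a(3-\mu)+b(1-3\mu)\big]e^{-i\phi}.
\end{equation}
Direct integration shows that $\Psi^{(0)}$ has unit norm, that its mean value of $S$ is $10/21$, and that
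\begin{equation}\label{first}
\|\Psi^{(1)}\|^2=\frac{19a^2+2ab+3b^2}{42},\qquad\text{so}\qquad0.672\,a\leq\|\Psi^{(1)}\|\leq0.677\,a .
\end{equation}
The remainders are
\begin{equation}
\rho_e=({\cal T}_e\cos a\xi-1)+i{\cal T}_o\sin a\xi,\qquad
\rho_o=({\cal T}_o\cos a\xi-b\nu)+i({\cal T}_e\sin a\xi-a\xi).
\end{equation}
Using (\ref{taylor}), $\xi^2+\nu^2=S$ and $|\xi|(\xi^2/6+\nu^2/2)\leq S^{3/2}/\sqrt{18}$, we find
\begin{equation}
|\rho_e|\leq\tfrac12a\sqrt{a^2+b^2}\;S,\qquad|\rho_o|\leq a^2\sqrt{\frac{a^2}{18}+\frac{b^2}{4}}\;S^{3/2}.
\end{equation}
They contribute only to even and to odd $M$ respectively. By (\ref{norms}),
\begin{equation}\label{rem}
\|\Psi_{\rm even}-\Psi^{(0)}\|\leq0.04\,x^2,\qquad
\|\Psi_{\rm odd}-\Psi^{(1)}\|\leq0.017\,ax^2,\qquad
\|\Psi_{\rm odd}\|^2\leq0.0402\,x^2 .
\end{equation}
Since $b=O(x^3)$, equations (\ref{first}) and (\ref{rem}) give (\ref{low}). They also give $\|\Psi-\Psi^{(0)}\|^2\leq0.042$, which implies (\ref{est1}).

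An operator between $0$ and $1$ has expectation values in two unit vectors that differ by at most the sine of the angle between them. The mean of $S$ in $\Psi_{\rm even}$ therefore lies within $0.04$ of $10/21$. The odd part carries at most a fraction $0.042$ of the squared norm, and $S$ does not mix the two parts. Hence $0.417\leq\eta\leq0.538$, which implies (\ref{est2}).

Let $\Psi_M$ be harmonic $M$ of $\Psi$, and put $n=\|\Psi_2\|$. Then $0.96\leq n\leq1.04$, $\|\Psi\|^2\leq n^2+0.042$ and $\|\Psi_{-1}\|\geq0.655\,a$. Thus
\begin{equation}
w_2w_{-1}\geq\frac{(0.655\,a)^2\,n^2}{(n^2+0.042)^2}\geq0.367\,a^2\geq0.0305\,x^2 .
\end{equation}

It remains to bound the high harmonics. By (\ref{transfer}), each arm factor is a superposition of terms $e^{ix{\bf k}\cdot{\bf r}}$ with $|{\bf r}|\leq1/\sqrt3$, whose weights have total modulus at most $1.043$. Terms of degree less than $|M|-2$ in the exponential series do not contribute to $\Psi_M$. So (\ref{norms}) gives
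\begin{equation}
\|\Psi_M\|\leq1.6\,\frac{(x/\sqrt3)^{|M|-2}}{(|M|-2)!}\qquad(|M|\geq2).
\end{equation}
The harmonics with $|M-2|\geq9$ therefore contribute less than $10^{-4}x^2$ to $\sum(M-2)^2\|\Psi_M\|^2$. Those with $|M-2|=3$ are odd and those with $|M-2|=6$ are even. By (\ref{rem}),
\begin{equation}
\sum_M(M-2)^2w_M\leq\frac{9(0.0402)+36(0.04)^2+10^{-4}}{0.96^2}\,x^2<\tfrac12x^2 ,
\end{equation}
which completes the proof of (\ref{est3}).

\section*{Appendix B: Bounds on the long-wavelength overlap}

The expressions (\ref{gam}) are convex combinations. By (\ref{cs}), the first case of (\ref{098}) follows if $|g_1|$, $|g_2|$ and $\frac14(3|g_0|+|g_2|)$ are all at most $0.7$ for $y\geq\sqrt3$. The closed forms (\ref{g}) give
\begin{equation}
\begin{array}{c|ccc}
y&g_0&g_1&g_2\\ \hline
\sqrt3&0.803&0.682&0.341\\
2&0.744&0.592&0.172\\
\pi&0.462&0.199&-0.430
\end{array}
\end{equation}
The $g_M$ are monotonic up to $\pi$, so these values settle the intervals $[\sqrt3,2]$ and $[2,\pi]$.

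For $y\geq\pi$, the weights defining $g_0$ and $g_1$ decrease with $\mu$, and the second mean value theorem gives $|g_0|\leq15/(8y)<0.6$ and $|g_1|\leq5/(4y)<0.4$. Since $|dg_2/dy|\leq1$, we have $|g_2|\leq0.69$ on $[\pi,3.4]$. For $y\geq3.4$, put $u=y^{-2}$. Then
\begin{equation}
g_2=\frac5{2y}\Big[(1-3u+3u^2)\sin y+\frac{2-3u}{y}\cos y\Big],
\end{equation}
and so $g_2^2\leq\frac{25}4u\,(1-2u+3u^2-9u^3+9u^4)\leq\frac{25}4u\,(1-2u+3u^2)<0.46$.

Finally, let the planes meet at $60^\circ$, and let $y\leq\sqrt3$. Take in-plane tensors aligned with the line of intersection. The even ones overlap by $\frac12(1+\cos^260^\circ)$ and the odd ones by $\cos60^\circ$, so $\|\Pi_1\Pi_2\|^2=41/64$. Subtracting $\frac12(g_0+g_2)$ from $G$ leaves eigenvalues of modulus at most $\frac12(g_0-g_2)$. Hence
\begin{equation}
\sqrt{Y^0}\leq\frac{\sqrt{41}}{16}\,(g_0+g_2)+\frac{g_0-g_2}{\sqrt2}.
\end{equation}
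Inserting the Taylor bounds $g_0\leq1-y^2/14+y^4/504$ and $g_2\geq1-11y^2/42$ gives $\sqrt{Y^0}<0.83$. This completes the proof of (\ref{098}).

\end{document}
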